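\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\Pot}{\mathrm{Pot}}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1:}}

\title{Work-Efficient Parallel Derandomization of the Union Bound:\\
Matching the True Tails of Independent Sums}
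\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derandomize the union bound for sums of independent random variables in near-linear work and polylogarithmic depth, with the true failure probabilities in place of a concentration inequality. The input consists of independent discrete variables and weighted bad events, each saying that a sum of real functions of single variables exceeds a threshold. Our deterministic algorithm finds an outcome in which the weight of the bad events is at most $1+\eps$ times its exact expectation. On inputs of size $N$, it has work $\tilde O(N)\poly(1/\eps)$ and depth $\poly(\log(N/\eps))$.

Ghaffari, Grunau, and Rozho\v{n} [FOCS'23] proved statements of this form for binary variables, with weakened Hoeffding, Chernoff, and Bernstein estimates. Ghaffari and Grunau [STOC'24] then reached the Hoeffding and Chernoff deviations up to constant factors. Our theorem implies these guarantees, and it turns every tail bound for independent sums, constants included, into a nearly work-efficient parallel algorithm. The factor $1+\eps$ cannot be removed unless $\mathrm P=\mathrm{NP}$, and polynomial dependence of the work on $1/\eps$ is necessary under the Exponential Time Hypothesis.

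The main new ingredient is a stability lemma. If the tails of all the summands change by a small relative error and one sum of truncated means is preserved, then the tails of the sum change by a small relative error, however many summands there are.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Many randomized algorithms are analyzed in two steps. A concentration inequality estimates the probability of each bad event, and a union bound adds up the estimates. The known work-efficient parallel derandomizations of such algorithms \cite{GGR23,GG24} each aim at a particular inequality. They inherit the slack of that inequality and add losses of their own. We show that a deterministic algorithm with near-linear work and polylogarithmic depth can compete directly with the true probabilities.

\subsection{Background: work, depth, and randomized rounding}

\paragraph{Work and depth} The \emph{work} of a parallel algorithm counts its operations, and its \emph{depth} is its running time with unboundedly many processors. We aim for work $\tilde O(N)=N\poly(\log N)$ and depth $\poly(\log N)$ on inputs of size $N$. Like \cite{GGR23,GG24}, we compute with real numbers and do not track bit lengths. Arithmetic operations, comparisons, square roots, and exponentials have unit cost.

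\paragraph{The rounding setup} We are given $A\in\R^{m\times n}$, probabilities $p\in[0,1]^n$, and allowed deviations $\Delta_i\ge0$. A vector $q\in\{0,1\}^n$ \emph{violates} constraint $i$ if
\[
\Big|\sum_j a_{ij}(q_j-p_j)\Big|>\Delta_i .
\]
Randomized rounding \cite{RT87} outputs a vector $X$ of independent bits with $\E X=p$. We want to compute deterministically a vector $q$ that violates about as few constraints as $X$ does on average. The input size is $N=n+m+\nnz(A)$, where $\nnz$ counts nonzero entries.

\subsection{State of the art in parallel derandomization}

\paragraph{Sequential algorithms} Raghavan's pessimistic estimators \cite{Rag88} fix one variable at a time and match the bounds given by moment generating functions. One can also follow the true conditional probabilities, by approximating them with algorithms for counting knapsack solutions \cite{GKM11,GMW18}; see \cite{JPS26,CMMZ26} for recent progress on that counting problem. This solves a counting problem for every nonzero entry of $A$, and it still takes $n$ sequential steps.

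\paragraph{Parallel algorithms with polynomial work} Polylogarithmic depth was reached through limited independence \cite{BR91,MNN94} and through small distributions that fool automata \cite{KK97,MRS01,Siv02,Har19,GH25}. For general rounding problems, these methods have a polynomial overhead in work.

\paragraph{Parallel algorithms with near-linear work} Our starting point is the paper of Ghaffari, Grunau, and Rozho\v{n} \cite{GGR23}. For nonnegative $A$ and a granularity parameter $k$, they violate at most $\sum_i prob^{bad}_i$ constraints, with work $\tilde O(N)\poly(k)$ and depth $\poly(\log N,k)$. Their three main theorems take for $prob^{bad}_i$ a Hoeffding-like, a Chernoff-like, and a Bernstein-like estimate. The last of these is
\begin{equation}\label{eq:ggr}
\frac1{\alpha_i}\exp\Big(-\alpha_i\min\Big\{\frac{\Delta_i^2}{\sum_jp_ja_{ij}^2},\ \frac{\Delta_i}{\max_ja_{ij}},\ \frac{k\Delta_i}{(Ap)_i}\Big\}\Big),
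\qquad \frac1{\alpha_i}=c\log\Big(2+\frac{(Ap)_i}{\Delta_i}\Big),
\end{equation}
for a large constant $c$. The third term restricts polylogarithmic depth to deviations $\Delta_i\ge (Ap)_i/\poly(\log N)$.

Ghaffari and Grunau \cite{GG24} removed that restriction. They find signs with discrepancy $O(\|a_i\|_2\sqrt{\log m})$ in every row $a_i$ of $A$. For entries in $[0,1]$, they round with deviations $O(\sqrt{(Ap)_i\log m}+\log m)$. These are the best deviation bounds we know of at near-linear work and polylogarithmic depth, and we use the first as a subroutine. A separate line of work \cite{GG25,GJ26} removes the logarithmic factors from the work for problems with a pairwise analysis, such as maximal independent set and hitting set.

\subsection{Our results}

\paragraph{The binary version, as a starter} In the setup above, $prob^{bad}_i$ can be replaced by the actual failure probability, up to a factor $1+\eps$.

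\begin{theorem}[Binary version]\label{thm:binary}
Let $A\in\R^{m\times n}$, $p\in[0,1]^n$, $\Delta\in\R_{\ge0}^m$, and $\eps\in(0,1/2]$. There is a deterministic parallel algorithm with work $\tilde O(N)\poly(1/\eps)$ and depth $\poly(\log(N/\eps))$ that computes $q\in\{0,1\}^n$ whose set $I^{bad}$ of violated constraints satisfies
\[
|I^{bad}|\le(1+\eps)\sum_{i=1}^m\Pr\Big[\Big|\sum_ja_{ij}(X_j-p_j)\Big|>\Delta_i\Big].
\]
\end{theorem}

\paragraph{Generalizations, and the relevant notation} We also allow variables with many values and constraints with weights. Let $X_1,\dots,X_n$ be independent, where $X_j$ has an explicitly given distribution on a finite set $\Omega_j$. Row $i\in[m]$ consists of functions $a_{ij}\colon\Omega_j\to\R$, a threshold $t_i\in\R$, and a weight $w_i\ge0$. For an outcome $q\in\prod_j\Omega_j$, let
\[
\cost(q)=\sum_{i=1}^m w_i\cdot\one\Big[\sum_{j=1}^n a_{ij}(q_j)>t_i\Big].
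\]
The input lists only the nonzero values $a_{ij}(v)$. Its size $N$ is their number plus $m+\sum_j|\Omega_j|$.

\begin{theorem}[Main result]\label{thm:main}
For every such input and every $\eps\in(0,1/2]$, a deterministic parallel algorithm with work $\tilde O(N)\poly(1/\eps)$ and depth $\poly(\log(N/\eps))$ computes an outcome $q$ with
\[
\cost(q)\le(1+\eps)\,\E[\cost(X)].
\]
\end{theorem}

The theorem assumes nothing about the magnitudes of the coefficients, probabilities, or weights, and it has no additive error. Its depth stays polylogarithmic even for $\eps=1/\poly(N)$. We are not aware of an earlier algorithm with this guarantee and near-linear running time, even a sequential one for constant $\eps$.

\paragraph{Consequences} Any tail bound can now be substituted for the true probabilities. We give three examples.

\begin{corollary}\label{cor:apps}
Each of the following can be computed deterministically with near-linear work and polylogarithmic depth.
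\begin{enumerate}
\item For any real matrix $A$ without zero rows, a rounding $q\in\{0,1\}^n$ with
\[
|I^{bad}|\le\sum_{i=1}^m3\exp\Big(-\max\Big\{\frac{2\Delta_i^2}{\sum_ja_{ij}^2},\ \frac{\Delta_i^2}{2\sum_jp_j(1-p_j)a_{ij}^2+\frac23\Delta_i\max_j|a_{ij}|}\Big\}\Big).
\]
\item For $m\ge3$, signs $\chi\in\{-1,1\}^n$ with $|\langle a_i,\chi\rangle|\le\|a_i\|_2\sqrt{2\ln m-\ln\ln m+O(1)}$ for every $i$.
\item Given a distribution on paths for each commodity, such that each of $m$ edges has expected congestion at most $1$, one path per commodity with congestion at most $(1+o(1))\ln m/\ln\ln m$.
\end{enumerate}
\end{corollary}

The first item contains the three main theorems of \cite{GGR23}. It removes both $k$ and $\alpha_i$ from \eqref{eq:ggr} and has the classical constants in the exponent. The second item is below the $\sqrt{2\ln m}$ that Hoeffding's inequality can certify.

The gain over these inequalities can also be polynomial. Consider a row with $s\le m$ unit coefficients on fair bits, and one coefficient $s$ on a bit of mean $m^{-2}$. It fails with probability $O(m^{-2})$ already for a deviation $O(\sqrt{s\log m})$. The Hoeffding and Bernstein bounds drop below $1/m$ only at deviation $\Omega(s)$.

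\paragraph{Tightness} Some loss $\eps$ is unavoidable, and so is a polynomial price for it in the work.

\begin{proposition}\label{prop:hard}
Consider the task of Theorem~\ref{thm:binary} with one constraint, integer coefficients, and all $p_j=1/2$, on inputs of bit length $\beta$. A Turing machine that solves it in time $\poly(\beta,\log(1/\eps))$, or in time $\poly(\beta)$ for $\eps=0$, would imply $\mathrm P=\mathrm{NP}$. One with time $\poly(\beta)\,\eps^{-o(1)}$ would refute the Exponential Time Hypothesis.
\end{proposition}

The exponents of $\log N$ and $1/\eps$ in our bounds are large, and we have not optimized them. We leave open whether work $O(N)$ suffices for constant $\eps$.

\section{An overview of our method}

\subsection{A walk whose potential is the true expected cost}

From \cite{GGR23} we take the idea of revealing all the variables slowly and simultaneously. Our state is a product distribution $\mu$. In one step, each marginal $\mu_j$ is replaced by one of two distributions $\mu_j^{+}$ and $\mu_j^{-}$ that average to $\mu_j$. They differ from $\mu_j$ by factors $1\pm\eta$, for an inverse polylogarithmic $\eta$. A step is thus described by a sign vector $\chi\in\{-1,1\}^n$. After polylogarithmically many random steps, every marginal is almost a point mass.

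Under uniformly random signs, the failure probability of each row is a martingale. Our key lemma constructs a \emph{short list} of $\poly(\log N/\eps)$ sign vectors that nearly preserves this property for every row. It also estimates the failure probabilities after each listed step, so the algorithm can take the best one.

\subsection{Building the list by merging and halving}

We build the list bottom-up along a binary tree on the variables. Each block of variables keeps $M$ partial sign vectors. Merging two blocks gives $M^2$ concatenations, and repeated halving by a discrepancy algorithm brings the number back to $M$. This is the merge-and-reduce scheme of computational geometry \cite{Mat95}. It is also the pattern behind the algorithms for fooling automata; the closest is that of Giliberti and Harris \cite{GH25}, who sparsify distributions with the algorithm of \cite{GG24}.

There are two obstacles to making $M$ polylogarithmic. First, a relative error $\gamma$ in each of $n$ blocks could compound to $(1+\gamma)^n$. Second, we must preserve probabilities far below $1/M$ up to a small relative error. Halving cannot do that if a single entry of a list carries most of such a probability.

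\subsection{A stability lemma that removes both obstacles}

We truncate the summands at a scale where only polylogarithmically many are expected to be cut. Relative errors beyond that scale compound only over these few summands. Errors within the scale can be coupled away, at the price of a small shift of the sum, provided that the total of the truncated means is preserved. An anti-concentration argument shows that such a shift hardly changes the tail probabilities. So one extra linear constraint per row prevents the compounding.

For the second obstacle, we apply the same lemma with constant accuracy inside each block. It shows that if a sign vector keeps one linear form small, then it changes the tail probabilities of the block's sum by at most a constant factor. We maintain this condition for every entry of every list. No entry then dominates, and halving has relative error $\tilde O(1/\sqrt M)$. This second application determines $\eta$. Since it needs only constant accuracy, the length of the walk is polylogarithmic in $1/\eps$.

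\section{Preliminaries}

\paragraph{Notation} All random variables have finite support. Summands are independent unless we describe a coupling. For a real random variable $Z$, let
\[
G_Z(s)=\Pr[Z>s],\qquad H_Z(s)=\min\{G_Z(s),\,1-G_Z(s)\}.
\]

\begin{definition}
We say that $Z'$ is \emph{$(\gamma,\delta)$-close} to $Z$ if $|G_{Z'}(s)-G_Z(s)|\le\gamma H_Z(s)+\delta$ for every $s\in\R$. Equivalently, $|\Pr[Z'\in I]-\Pr[Z\in I]|\le\gamma\Pr[Z\in I]+\delta$ for every open or closed half-line $I$.
\end{definition}

\begin{fact}\label{fact:close}
\begin{enumerate}
\item If $Z'$ is $(\gamma,\delta)$-close to $Z$ and $\gamma\le1/2$, then $Z$ is $(2\gamma,2\delta)$-close to $Z'$.
\item If $Z_{k+1}$ is $(\gamma,\delta)$-close to $Z_k$ for $0\le k<r$, and $r\gamma\le1$, then $Z_r$ is $(2r\gamma,2r\delta)$-close to $Z_0$.
\item If each component of a mixture is replaced by a $(\gamma,\delta)$-close one, then the new mixture is $(\gamma,\delta)$-close to the old one.
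\end{enumerate}
\end{fact}
\begin{proof}
We always have $|H_{Z'}-H_Z|\le|G_{Z'}-G_Z|$. In the first item, this gives $H_Z\le2H_{Z'}+2\delta$. In the second, it shows that $\gamma H_{Z_k}+\delta$ grows by at most a factor $1+\gamma$ per step, and $\sum_{k<r}(1+\gamma)^k\le2r$. The third follows from the concavity of $x\mapsto\min\{x,1-x\}$.
\end{proof}

\paragraph{Standard inequalities} Besides the Chernoff and Hoeffding bounds, we use the Paley--Zygmund inequality in the form $\Pr[T^2\ge\E T^2/4]\ge\frac9{16}(\E T^2)^2/\E T^4$. We also use Pinsker's inequality: if $f>0$ and $\E f=1$, then $(\E|f-1|)^2\le-2\,\E\ln f$.

\paragraph{Parallel set balancing} Apart from sorting and prefix sums, our only algorithmic tool is the following.

\begin{theorem}[Ghaffari and Grunau {\cite[Theorem 1.2]{GG24}}]\label{thm:gg}
There are a constant $C$ and a deterministic parallel algorithm that, given $A\in\R^{m\times n}$ with $m\ge2$, computes $\sigma\in\{-1,1\}^n$ such that $|\langle a_i,\sigma\rangle|\le C\|a_i\|_2\sqrt{\ln m}$ for every row $a_i$. It has work $\tilde O(\nnz(A)+n+m)$ and depth $\poly(\log(nm))$.
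\end{theorem}

\section{Stability of independent sums}

In this section, $L$ is any integer larger than a suitable absolute constant. For an accuracy $\alpha\in(0,1]$, we write
\begin{equation}\label{eq:Kgamma}
K=K(\alpha)=\frac{L^4}{\alpha^2},\qquad \gamma=\gamma(\alpha)=\frac{\alpha^3}{L^5},\qquad\text{so that}\qquad \gamma K=\frac\alpha L .
\end{equation}

\begin{definition}[Frame]
An \emph{$\alpha$-frame} of $Z_1,\dots,Z_n$ consists of a median $c_j$ of each $Z_j$, a scale $b\ge0$, and functions $\tau_j\colon\R\to[-1,1]$, chosen as follows. If $\sum_j\Pr[Z_j\ne c_j]\le K$, then $b=0$ and every $\tau_j$ is zero. Otherwise, $b>0$ solves
\[
\sum_j\E\min\{1,(Z_j-c_j)^2/b^2\}=K,
\]
and $\tau_j(z)$ is $(z-c_j)/b$ clipped to $[-1,1]$.
\end{definition}

The solution $b$ exists by continuity. It can be computed by sorting the distances of the support points from their medians, taking prefix sums, and extracting one square root. In both cases,
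\begin{equation}\label{eq:frame}
\sum_j\Pr[|Z_j-c_j|>b]\le K,\qquad \sum_j\E\,\tau_j(Z_j)^2\le K,
\end{equation}
and the second inequality is an equality if $b>0$.

\begin{lemma}[The Stability Lemma]\label{lem:stab}
Let $(\tau_j)$ come from an $\alpha$-frame of $Z_1,\dots,Z_n$, and let $0\le\delta'\le1/(100n)$. Suppose that each $Z'_j$ is $(\gamma,\delta')$-close to $Z_j$, and that
\begin{equation}\label{eq:mean}
\Big|\sum_j\big(\E\,\tau_j(Z'_j)-\E\,\tau_j(Z_j)\big)\Big|\le1 .
\end{equation}
Then $S'=\sum_jZ'_j$ is $\big(\alpha,\,O(n\delta'+e^{-L})\big)$-close to $S=\sum_jZ_j$.
\end{lemma}

\subsection{Shifting the threshold}

We first need a relative-error analogue of the Kolmogorov--Rogozin inequality \cite{Rog61}. The proof follows Erd\H{o}s's approach to the Littlewood--Offord problem \cite{Erd45}, with Lubell's random chains \cite{Lub66}. Keller and Klein \cite{KK19} study related local tail estimates for sums of random signs.

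\begin{lemma}\label{lem:shift}
Suppose that $\Pr[Z_j\ge0]\ge1/3$ and $\Pr[Z_j\le0]\ge1/3$ for all $j$, and that $\sum_j\E\min\{1,Z_j^2\}\ge K/2$. Then for $S=\sum_jZ_j$ and every $t$,
\[
\Pr[S>t-2L]\le\big(1+O(\alpha/\sqrt L)\big)\Pr[S>t]+O(e^{-L}).
\]
\end{lemma}
\begin{proof}
Generate $Z_j$ by drawing two independent copies and choosing one with a fair coin. Let $g_j$ be the distance between the copies. Given the first copy, the second is zero or on the opposite side of zero with probability at least $1/3$. So $\E\min\{1,g_j^2\}\ge\frac13\E\min\{1,Z_j^2\}$. By the Chernoff bound, $\sum_j\min\{1,g_j^2\}\ge K/12$ except with probability $e^{-\Omega(K)}$. Condition on copies with this property. Then $S$ is a constant plus $\frac12\sum_j\xi_jg_j$, with independent uniform signs $\xi_j$.

Greedily form at least $K/24-1$ disjoint groups of indices, each with $\sum_j\min\{1,g_j^2\}\in[1,2)$. The sum $T=\sum_j\xi_jg_j$ over one group is symmetric and satisfies $\E T^2\ge1$ and $\E T^4\le3(\E T^2)^2$. By Paley--Zygmund, $|T|\ge1/2$ with probability at least $3/16$. Except with probability $e^{-\Omega(K)}$, this happens in $k=\Omega(K)$ groups. Condition further on all the values $|T|$, on the sums of the other groups, and on the ungrouped signs. We are left with
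\[
S=s_0+\sum_{h\in J}y_h,
\]
where $s_0$ and $y_1,\dots,y_k\ge1/2$ are constants and $J$ is a uniformly random subset of $[k]$.

Generate $J$ as the first $R$ elements of a random permutation, with an independent $R\sim\mathrm{Bin}(k,1/2)$, and condition on the permutation. Now $S=\varphi(R)$ for a function $\varphi$ whose increments are at least $1/2$. Extend $\varphi$ to all integers with increments $1/2$, and let $r_0$ be the least integer with $\varphi(r_0)>t$. Then $S>t$ is equivalent to $R\ge r_0$, while $S>t-2L$ implies $R\ge r_0-4L$.

Since $k=\Omega(L^4)$, every $r$ with $0\le r\le k/2+\sqrt{kL}+4L$ satisfies
\[
\frac{\Pr[R=r]}{\Pr[R=r+1]}=\frac{r+1}{k-r}\le1+O(\sqrt{L/k}).
\]
Hence $\Pr[R=r]\le(1+O(L^{3/2}/\sqrt k))\Pr[R=r+4L]$ for all $r\le k/2+\sqrt{kL}$. Larger values of $R$ have total probability at most $e^{-2L}$, by Hoeffding's bound. Summing over $r\ge r_0-4L$ gives
\[
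\Pr[R\ge r_0-4L]\le\big(1+O(L^{3/2}/\sqrt K)\big)\Pr[R\ge r_0]+e^{-2L}.
\]
We have $L^{3/2}/\sqrt K=\alpha/\sqrt L$, so averaging over the conditionings proves the lemma.
\end{proof}

\subsection{Proof of the Stability Lemma}

Translate the variables so that every $c_j=0$. If $b>0$, rescale them so that $b=1$. Now $b\in\{0,1\}$, and every $\tau_j$ is the function $\tau$ that clips to $[-b,b]$.

\paragraph{Reduction to one inequality} We claim that both families $(Y_j)=(Z_j)$ and $(Y_j)=(Z_j')$ have the following properties.
\begin{enumerate}
\item[(i)] $\Pr[Y_j\ge0]\ge1/3$ and $\Pr[Y_j\le0]\ge1/3$.
\item[(ii)] $\sum_j\Pr[|Y_j|>b]\le2K$.
\item[(iii)] If $b=1$, then $K/2\le\sum_j\E\,\tau(Y_j)^2\le2K$.
\item[(iv)] $Y_j$ is $(2\gamma,2\delta')$-close to its counterpart in the other family.
\end{enumerate}
For $(Z_j)$, properties (i)--(iii) come from the frame. They pass to $(Z'_j)$ by closeness, where for (iii) we use $\E\,\tau(Y)^2=\int_0^12s\Pr[|Y|>s]\,ds$. Property (iv) follows from Fact~\ref{fact:close}.

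Using only (i)--(iv) and \eqref{eq:mean}, we will prove that for every $t$,
\begin{equation}\label{eq:oneside}
\Pr[S'>t]\le(1+\alpha)\Pr[S>t]+O(n\delta'+e^{-L}).
\end{equation}
These hypotheses are unchanged if we swap the two families or negate all the variables. The four resulting versions of \eqref{eq:oneside} give the lemma.

\paragraph{Step 1: the truncated parts} Couple $Z_j$ and $Z'_j$ as nondecreasing functions of one uniform variable in $(0,1)$, independently for different $j$. Under this coupling, any two events of the form $\{Z_j>s\}$ and $\{Z'_j>s'\}$ are nested. Define
\[
D_j=\tau(Z'_j)-\tau(Z_j),\qquad Z''_j=Z'_j-D_j=\tau(Z_j)+\big(Z'_j-\tau(Z'_j)\big),\qquad S''=\sum_jZ''_j .
\]
If $b=0$, then every $D_j=0$. Let $b=1$. For $x\le y$, we have $(y-x)^2\le4\int_x^y|s|\,ds$. For $s\in(-1,1)$, exactly one of $\tau(Z_j)$ and $\tau(Z'_j)$ exceeds $s$ with probability $|G_{Z_j'}(s)-G_{Z_j}(s)|$. Also, $\int_{-1}^1|s|H_{Z_j}(s)\,ds\le\frac12\E\,\tau(Z_j)^2$. Therefore
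\[
\E D_j^2\le4\int_{-1}^1|s|\big(2\gamma H_{Z_j}(s)+2\delta'\big)\,ds\le4\gamma\,\E\,\tau(Z_j)^2+8\delta' ,
\]
and $\sum_j\E D_j^2\le8\gamma K+8n\delta'\le1$. Since $e^x\le1+x+2x^2$ for $|x|\le2$, this and \eqref{eq:mean} give $\E\exp(\sum_jD_j)\le e^3$. By Markov's inequality, for both values of $b$,
\begin{equation}\label{eq:step1}
\Pr[S'>t]\le\Pr[S''>t']+e^{-L},\qquad\text{where } t'=t-2Lb .
\end{equation}

\paragraph{Step 2: the parts beyond the scale} Let $f_j(z)=1+6\gamma\Pr[Z_j<-b]+2\gamma\,\one[z>b]$. We claim that for every $s$,
\begin{equation}\label{eq:dom}
\Pr[Z''_j>s]\le\E\big[f_j(Z_j)\,\one[Z_j>s]\big]+2\delta' .
\end{equation}
Write $G=G_{Z_j}$ and $G'=G_{Z'_j}$. There are three cases.
\begin{itemize}
\item If $s\ge b$, then $Z''_j>s$ implies $Z'_j>s$. The left side of \eqref{eq:dom} is at most $G'(s)\le(1+2\gamma)G(s)+2\delta'$.
\item If $-b\le s<b$, then $Z''_j>s$ implies $Z_j>s$ or $Z'_j>b$. These events are nested, so the left side is at most $\max\{G(s),G'(b)\}\le G(s)+2\gamma G(b)+2\delta'$.
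\item If $s<-b$, then $Z''_j>s$ implies $Z_j>s$ or $Z'_j>s$. The left side is at most $\max\{G(s),G'(s)\}\le G(s)+2\gamma\Pr[Z_j<-b]+2\delta'$, and here $G(s)\ge1/3$ by (i).
\end{itemize}
In each case, the bound is at most the right side of \eqref{eq:dom}.

By integrating \eqref{eq:dom} over level sets, every nondecreasing $g\colon\R\to[0,2]$ satisfies $\E\,g(Z''_j)\le\E[f_j(Z_j)g(Z_j)]+4\delta'$. Apply this for $j=1,\dots,n$ in turn, with
\[
g(z)=\E\Big[\prod_{k<j}f_k(Z_k)\cdot\one\Big[\sum_{k<j}Z_k+z+\sum_{k>j}Z''_k>t'\Big]\Big].
\]
This function is nondecreasing, and by (ii) it is at most $\prod_k\E f_k(Z_k)\le e^{12\gamma K}\le2$. We obtain
\[
\Pr[S''>t']\le\E\Big[\one[S>t']\prod_jf_j(Z_j)\Big]+4n\delta' .
\]
Let $R$ count the indices with $Z_j>b$. By (ii), we have $\prod_jf_j(Z_j)\le e^{12\gamma K+2\gamma R}$ and $\E e^R\le e^{4K}$. When $R\le8K$, the product is at most $e^{28\gamma K}$. When $R>8K$, it is at most $2e^{R-7K}$, so these outcomes contribute at most $2e^{-3K}\le e^{-L}$ to the expectation. Thus
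\begin{equation}\label{eq:step2}
\Pr[S''>t']\le e^{28\alpha/L}\Pr[S>t']+4n\delta'+e^{-L}.
\end{equation}

\paragraph{Step 3: undoing the shift} If $b=0$, then $t'=t$. If $b=1$, then (i) and (iii) allow us to bound $\Pr[S>t']$ by Lemma~\ref{lem:shift}. Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves \eqref{eq:oneside}, because $e^{28\alpha/L}(1+O(\alpha/\sqrt L))\le1+\alpha$ for large $L$. \qed

\subsection{Compressing a distribution}

We will store distributions through geometrically spaced quantiles, as is done for counting knapsack solutions \cite{GKM11,GMW18}. We make the compression preserve means locally. The Stability Lemma then prevents its errors from accumulating over the summands.

Let $\delta=e^{-L}$. The \emph{grid} consists of $0$, $1/2$, the numbers $\delta(1+\gamma)^k<1/2$ for integers $k\ge0$, and their images under $u\mapsto1-u$. Mark a support point $z$ of $Z$ if the interval $[\Pr[Z<z],\Pr[Z\le z]]$ contains a grid point. At most $O(L/\gamma)$ points are marked, including the smallest and the largest. To \emph{compress} $Z$, split the mass of each unmarked point between the nearest marked points on its left and right, in the proportion that preserves the mean.

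\begin{lemma}\label{lem:compress}
Let $n\delta\le1/100$. Suppose that the law of each $Z_j$ is written as a mixture, possibly with only one component, and that $Z'_j$ is obtained by compressing every component. Then $\sum_jZ'_j$ is $(\alpha,O(n\delta))$-close to $\sum_jZ_j$.
\end{lemma}
\begin{proof}
Consider one component $Z$, its compression $Z'$, and consecutive marked points $z<z'$ with some mass between them. The interval $[\Pr[Z\le z],\Pr[Z<z']]$ contains no grid point. It therefore lies between consecutive grid points $u<u'$, and these satisfy $u'-u\le\gamma\min\{u,1-u'\}+\delta$. So
\begin{equation}\label{eq:gap}
\Pr[z<Z<z']\le\gamma\min\{\Pr[Z\le z],\Pr[Z\ge z']\}+\delta .
\end{equation}
Only this mass can cross a threshold $s\in[z,z')$. Hence $Z'$ is $(\gamma,\delta)$-close to $Z$, and by Fact~\ref{fact:close}, $Z'_j$ is $(\gamma,\delta)$-close to $Z_j$.

Take an $\alpha$-frame of $Z_1,\dots,Z_n$. The function $\tau_j$ is affine on $[z,z']$ unless $c_j-b$ or $c_j+b$ lies in $(z,z')$. Only these at most two gaps affect its expectation. By \eqref{eq:gap}, every component $Z$ of $Z_j$ satisfies
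\[
|\E\,\tau_j(Z')-\E\,\tau_j(Z)|\le2\gamma\Pr[|Z-c_j|>b]+4\delta .
\]
Average over the components and sum over $j$. By \eqref{eq:frame}, the left side of \eqref{eq:mean} is at most $2\gamma K+4n\delta\le1$. Lemma~\ref{lem:stab} completes the proof.
\end{proof}

\section{Proof of the key lemma}

\paragraph{Parameters} Fix an input of Theorem~\ref{thm:main}. By adding variables with a single value, we may assume that $n$ is a power of two. Let $L=\lceil C_0\ln(N/\eps)\rceil$, and set
\[
\delta=e^{-L},\qquad\theta=e^{-L/4},\qquad\eta=L^{-9},\qquad\zeta=\eps L^{-20},\qquad\alpha=\eps L^{-23}.
\]
Let $K$ and $\gamma$ be given by \eqref{eq:Kgamma} for this $\alpha$, and let $M$ be the least power of two with $M\ge L/\gamma^2$. Thus $M=\poly(L/\eps)$. Only finitely many fixed polynomials in $N$, $L$, and $1/\eps$ occur below. We choose the constant $C_0$ so large that each of them is at most $\exp(L/\max\{4,C^2\})$, where $C$ is the constant of Theorem~\ref{thm:gg}.

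For a product distribution $\mu=(\mu_j)$ on $\prod_j\Omega_j$, let $P_i(\mu)=\Pr_{X\sim\mu}[\sum_ja_{ij}(X_j)>t_i]$. Lists may contain repetitions, and $\E_{\chi\in\Lambda}$ denotes the average over a list $\Lambda$.

\begin{lemma}[The Short List Lemma]\label{lem:key}
Suppose we are given a product distribution $\mu$ and functions $h_j\colon\Omega_j\to[-1,1]$ with $\E_{\mu_j}h_j=0$. For $\chi\in\{-1,1\}^n$, let $\mu^\chi$ be the product distribution with marginals $\mu_j^{\chi_j}=(1+\eta\chi_jh_j)\mu_j$. A deterministic algorithm with work $N\poly(L/\eps)$ and depth $\poly(L)$ computes a list $\Lambda$ of $M$ sign vectors and numbers $\tilde P_i(\chi)$, for $i\in[m]$ and $\chi\in\Lambda$, such that:
\begin{enumerate}
\item $P_i(\mu^\chi)+\theta\le(1+\zeta)(\tilde P_i(\chi)+\theta)$ for all $i\in[m]$ and $\chi\in\Lambda$;
\item $\E_{\chi\in\Lambda}\tilde P_i(\chi)+\theta\le(1+\zeta)(P_i(\mu)+\theta)$ for all $i\in[m]$;
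\item $|\E_{\chi\in\Lambda}\,\chi_j|\le\zeta$ for all $j\in[n]$.
\end{enumerate}
\end{lemma}

The rest of this section proves the lemma.

\paragraph{Blocks and sketches} A \emph{block} is the set of variables below a node of the complete binary tree on $[n]$. Let $J_i$ be the set of $j$ for which $a_{ij}$ is not identically zero. For a block $B$ and $\omega\in\{-1,1\}^B$, consider the sum $\sum_{j\in B}a_{ij}(X_j)$. We call it $Z_{i,B}$ when $X_j\sim\mu_j$, and $Z_{i,B}^\omega$ when $X_j\sim\mu_j^{\omega_j}$.

The \emph{sketch} $Y_{i,B}^\omega$ is a distribution defined recursively. If $B$ is a leaf, it is the compression of $Z_{i,B}^\omega$. If $B$ has children $B_0,B_1$ and $\omega=(\omega_0,\omega_1)$, it is the compression of $Y_{i,B_0}^{\omega_0}+Y_{i,B_1}^{\omega_1}$. A pair $(i,B)$ is \emph{relevant} if $B\cap J_i\ne\emptyset$. For the other pairs, all these variables are zero, and we store nothing.

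\paragraph{Guard vectors} For each relevant pair $(i,B)$, take a $\frac14$-frame $(\tau_j)$ of the variables $a_{ij}(X_j)$, for $j\in B\cap J_i$ and $X_j\sim\mu_j$. Define the \emph{guard vector} $\ell=\ell^{i,B}\in\R^n$ by
\[
\ell_j=\frac1{4L^2}\,\E_{v\sim\mu_j}\big[h_j(v)\,\tau_j(a_{ij}(v))\big]\quad\text{for } j\in B\cap J_i,
\]
and $\ell_j=0$ elsewhere. Since $K(1/4)=16L^4$, Jensen's inequality and \eqref{eq:frame} give $\|\ell\|_2\le1$. For a sign vector $\omega$ on any block $B'$, write $\ell(\omega)=\sum_{j\in B'}\ell_j\omega_j$.

\paragraph{The algorithm} At any time, the \emph{current} blocks are those on one level of the tree. Each current block $B$ has a list $\Lambda_B$ of vectors in $\{-1,1\}^B$, stored with their sketches. All lists have the same length. Let $Y_{i,B}$ be the uniform mixture of the sketches $Y_{i,B}^\omega$ over $\omega\in\Lambda_B$.

Initially, the current blocks are the leaves, and each list contains $M/2$ copies of each sign. We repeat the following until we reach the root.
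\begin{enumerate}
\item \emph{Merge.} Replace every two siblings $B_0,B_1$ by their parent $B$, with the list $\Lambda_B=\Lambda_{B_0}\times\Lambda_{B_1}$ of length $M^2$. Compute the new sketches.
\item \emph{Reduce.} Perform $\log_2M$ halving rounds, each acting on all the lists at once.
\end{enumerate}
We output $\Lambda=\Lambda_{[n]}$ and $\tilde P_i(\chi)=\Pr[Y_{i,[n]}^\chi>t_i]$. There are fewer than $L^2$ merges and halving rounds in total.

\paragraph{A halving round} Let $M'\ge2M$ be the current length of the lists. Split each list arbitrarily into pairs $(\omega,\omega')$. We will choose a sign $\sigma$ for each pair, and keep $\omega$ if $\sigma=1$ and $\omega'$ if $\sigma=-1$.

A \emph{test} is a family $f=(f_B)$ of real functions on the current lists. Its \emph{value} is $\sum_B\E_{\omega\in\Lambda_B}f_B(\omega)$. Halving changes the value by exactly
\[
\frac1{M'}\sum_B\sum_{(\omega,\omega')}\sigma_{(\omega,\omega')}\big(f_B(\omega)-f_B(\omega')\big),
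\]
which is a linear form in the signs. We use four kinds of tests, computed anew before each round. Functions $f_B$ that are not specified are zero.
\begin{itemize}
\item \emph{Coordinate tests.} For each $j$, one test with $f_B(\omega)=\omega_j$ on the current block containing $j$.
\item \emph{Guard tests.} For each guard vector $\ell$ and each of the two signs, one test with $f_B(\omega)=e^{\pm\ell(\omega)}/\E_{\bar\omega\in\Lambda_B}e^{\pm\ell(\bar\omega)}$ on every current block that meets the support of $\ell$.
\item \emph{Tail tests.} For each relevant $(i,B)$ with $B$ current, and each $s$ in the support of $Y_{i,B}$, one test with $f_B(\omega)=\Pr[Y_{i,B}^\omega>s]$.
\item \emph{Mean tests.} For each row $i$, take an $\alpha$-frame $(\tau_B)$ of the variables $Y_{i,B}$, over the current blocks that meet $J_i$. Use one test with $f_B(\omega)=\E\,\tau_B(Y_{i,B}^\omega)$ on all these blocks.
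\end{itemize}
We choose the signs by applying Theorem~\ref{thm:gg} to the linear forms of all the tests.

\paragraph{Roadmap} We first bound the complexity. We then show that the guard tests keep all entries of a list similar to one another. This makes the tail tests accurate enough for the Stability Lemma.

\begin{claim}\label{cl:time}
Each round has $N\poly(L/\eps)$ tests. The algorithm has work $N\poly(L/\eps)$ and depth $\poly(L)$.
\end{claim}
\begin{proof}
The laws of $a_{ij}(X_j)$ under $\mu_j$ and $\mu_j^{\pm}$ can be read from the nonzero values of $a_{ij}$, with the remaining mass at zero. These laws determine the leaf sketches and the guard vectors. Each level has at most $N$ relevant pairs, and the guard vectors have total support size $O(NL)$.

A list has at most $M^2$ entries, and a sketch has $O(L/\gamma)$ support points. So in each round, the lists, the sketches, and the nonzero coefficients of all tests have total size $N\poly(L/\eps)$. Convolutions, compressions, and frames are computed by sorting and prefix sums. These operations and Theorem~\ref{thm:gg} have near-linear work and polylogarithmic depth in that total size, and we use them in fewer than $L^2$ stages.
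\end{proof}

By our choice of $L$, a halving round changes the value of every test $f$ by at most
\begin{equation}\label{eq:test}
\sqrt L\,\|f\|,\qquad\text{where}\quad\|f\|^2=\frac1{M'^2}\sum_B\sum_{(\omega,\omega')}\big(f_B(\omega)-f_B(\omega')\big)^2 .
\end{equation}
In particular, suppose that $f$ involves one block and any two values of $f_B$ differ by at most $d$. Then $\|f\|\le d/(2\sqrt M)$, and so
\begin{equation}\label{eq:single}
\text{the value of $f$ changes by at most }\gamma d/2 .
\end{equation}

\paragraph{Analysis of the guards} The next claim bounds each guard vector on every entry of the corresponding list.

\begin{claim}\label{cl:guard}
At all times, for every relevant $(i,B)$ with $B$ current and every $\omega\in\Lambda_B$, we have $|\ell^{i,B}(\omega)|\le L^6$.
\end{claim}
\begin{proof}
Fix a guard vector $\ell$ and follow it from the start of the algorithm. Summing over the current blocks, let
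\[
V^\pm=\sum_B\ln\E_{\omega\in\Lambda_B}e^{\pm\ell(\omega)},\qquad V=\max\{1,V^+,V^-\}.
\]
Initially $V^\pm=\sum_j\ln\cosh\ell_j\le1/2$. A merge does not change $V^\pm$.

Consider a halving round and the guard test $f$ for $+\ell$. On each block involved, $f_B$ has average $1$ before the round. The increase of $V^+$ is the sum of the logarithms of the new averages. Since $\ln x\le x-1$, it is at most the change in the value of $f$. With averages taken over the old list $\Lambda_B$, Pinsker's and Jensen's inequalities give
\[
\frac1{M'^2}\sum_{(\omega,\omega')}\big(f_B(\omega)-f_B(\omega')\big)^2\le\big(\E|f_B-1|\big)^2\le2\big(\ln\E e^{\ell}-\E\ell\big)\le2\big(\ln\E e^{\ell}+\ln\E e^{-\ell}\big).
\]
Hence $\|f\|^2\le4V$, and by \eqref{eq:test}, $V^+$ increases by at most $2\sqrt{LV}$. The same holds for $V^-$. So $\sqrt V$ increases by at most $\sqrt L$ per round, and $V\le(1+L^{5/2})^2\le4L^5$ throughout.

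If $\ell=\ell^{i,B}$ and $B$ is current, then only $B$ contributes to $V^\pm$. Its list has at most $M^2$ entries, so each of them satisfies $|\ell(\omega)|\le V+2\ln M\le L^6$.
\end{proof}

\paragraph{Analysis of the sketches} From now on we fix a row $i$ and drop it from the subscripts. Let $\delta_1=L^2n\delta$.

\begin{claim}\label{cl:sketch}
For every block $B$ and every $\omega\in\{-1,1\}^B$, the sketch $Y_B^\omega$ is $(2L\alpha,O(Ln\delta))$-close to $Z_B^\omega$.
\end{claim}
\begin{proof}
On each level of the subtree of $B$, form the sum of the sketches of the restrictions of $\omega$. The sum on the leaf level arises from $Z_B^\omega$ by compressing each summand. Each later sum arises from the previous one by grouping siblings and compressing each new summand. There are at most $L$ levels. Apply Lemma~\ref{lem:compress} on each of them, and then Fact~\ref{fact:close}.
\end{proof}

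\begin{claim}\label{cl:flat}
At all times, for every current block $B$ that meets $J_i$, all $\omega,\omega'\in\Lambda_B$, and all $s$,
\[
\big|G_{Y_B^\omega}(s)-G_{Y_B^{\omega'}}(s)\big|\le H_{Y_B}(s)+3\delta_1 .
\]
\end{claim}
\begin{proof}
We compare $Z_B^\omega$ with $Z_B$ by Lemma~\ref{lem:stab} with accuracy $1/4$, using the frame that defines $\ell^{i,B}$. Passing from $\mu_j$ to $\mu_j^{\omega_j}$ changes the probability of any event by at most an $\eta$ fraction. So each new summand is $(\eta,0)$-close to the old one, and $\eta\le\gamma(1/4)$. By Claim~\ref{cl:guard}, the left side of \eqref{eq:mean} is
\[
4L^2\eta\,|\ell^{i,B}(\omega)|\le4/L\le1 .
\]
Thus $Z_B^\omega$ is $(1/4,O(\delta))$-close to $Z_B$. Together with Claim~\ref{cl:sketch}, this gives
\[
\big|G_{Y_B^\omega}(s)-G_{Z_B}(s)\big|\le\tfrac13H_{Z_B}(s)+\delta_1\qquad\text{for every }\omega\in\Lambda_B .
\]
By averaging, the mixture $Y_B$ satisfies the same bound, and so $\frac23H_{Z_B}(s)\le H_{Y_B}(s)+\delta_1$. By the triangle inequality, the difference in the claim is at most $\frac23H_{Z_B}(s)+2\delta_1\le H_{Y_B}(s)+3\delta_1$.
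\end{proof}

\begin{claim}\label{cl:halve}
The sum $\sum_BY_B$ over the current blocks after a halving round is $(\alpha,O(n\delta_1))$-close to the same sum before the round.
\end{claim}
\begin{proof}
Let $Y_B$ and $Y'_B$ be the mixtures before and after the round. The tail tests, \eqref{eq:single}, and Claim~\ref{cl:flat} give
\[
\big|G_{Y'_B}(s)-G_{Y_B}(s)\big|\le\gamma H_{Y_B}(s)+\delta_1
\]
for every $s$ in the support of $Y_B$. Both tail functions equal $1$ to the left of this support and change only at its points. So $Y'_B$ is $(\gamma,\delta_1)$-close to $Y_B$.

The mean test $f$ of the row has value $\sum_B\E\,\tau_B(Y_B)$ before the round and $\sum_B\E\,\tau_B(Y'_B)$ after it. By Jensen's inequality and \eqref{eq:frame},
\[
\|f\|^2\le\frac2{M'}\sum_B\E_{\omega\in\Lambda_B}f_B(\omega)^2\le\frac2{M'}\sum_B\E\,\tau_B(Y_B)^2\le\frac KM .
\]
By \eqref{eq:test}, the value changes by at most $\gamma\sqrt K\le1$. This is condition \eqref{eq:mean}, so Lemma~\ref{lem:stab} applies with $\delta'=\delta_1$.
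\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
The complexity is given by Claim~\ref{cl:time}.

By Claim~\ref{cl:sketch} and Fact~\ref{fact:close}, $Z_{[n]}^\chi$ is $(4L\alpha,O(Ln\delta))$-close to $Y_{[n]}^\chi$. These two errors are at most $\zeta$ and $\zeta\theta$, respectively. This proves the first item.

For the second item, follow the sum $\sum_BY_B$ over the current blocks. Since $\mu_j$ is the uniform mixture of $\mu_j^+$ and $\mu_j^-$, Lemma~\ref{lem:compress} shows that the initial sum is $(\alpha,O(n\delta))$-close to $Z_{[n]}$. In a merge, $Y_{B_0}+Y_{B_1}$ is the uniform mixture of the laws $Y_{B_0}^{\omega_0}+Y_{B_1}^{\omega_1}$, and $Y_B$ is obtained by compressing its components. So Lemma~\ref{lem:compress} covers merges as well, and Claim~\ref{cl:halve} covers halving rounds. This chain has at most $L^2$ links. By Fact~\ref{fact:close}, the final mixture $Y_{[n]}$ is $(2L^2\alpha,O(L^2n\delta_1))$-close to $Z_{[n]}$. Again the errors are at most $\zeta$ and $\zeta\theta$. The second item follows, because $\Pr[Y_{[n]}>t_i]=\E_{\chi\in\Lambda}\tilde P_i(\chi)$.

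Finally, the average of coordinate $j$ starts at zero and is unchanged by merges. By \eqref{eq:single}, it changes by at most $\gamma$ per round. The third item follows from $L^2\gamma\le\zeta$.
\end{proof}

\section{Applications of the Short List Lemma}

\subsection{Rounding with a small additive error}

Iterating Lemma~\ref{lem:key} gives the main theorem up to an additive term. To force convergence, we add to the potential a penalty for undecided variables. A penalty with the same purpose appears in the balancing walk of \cite{GHY26}.

\begin{lemma}\label{lem:walk}
Let $W=\sum_iw_i>0$. A deterministic algorithm with work $N\poly(L/\eps)$ and depth $\poly(L)$ computes $q$ with $\cost(q)\le(1+\eps/2)\,\E[\cost(X)]+3\theta W$.
\end{lemma}
\begin{proof}
We start from the input distribution and take $T=16L/\eta^2=16L^{19}$ steps.

\paragraph{The directions} Given the current marginal $\mu_j$, sort its values as $v_1,v_2,\dots$ with masses $\pi_1\ge\pi_2\ge\cdots$. Set
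\[
h_j(v_k)=(-1)^k\ \text{ for }k\ge2,\qquad h_j(v_1)=-\frac{\pi_2-\pi_3+\pi_4-\cdots}{\pi_1}\in[-1,0].
\]
Then $\E_{\mu_j}h_j=0$. Let $\psi(\mu_j)=\sum_{k\ge2}\sqrt{\pi_k}$. This is the least sum of square roots of masses that can be obtained by omitting one value. Omitting $v_1$ from both $\mu_j^+$ and $\mu_j^-$ shows that
\[
\frac{\psi(\mu_j^+)+\psi(\mu_j^-)}2\le\frac{\sqrt{1+\eta}+\sqrt{1-\eta}}2\,\psi(\mu_j)\le\Big(1-\frac{\eta^2}8\Big)\psi(\mu_j).
\]
Let $\Psi(\mu)=\sum_j\psi(\mu_j)\le N$, and let $\Lambda$ be the list from Lemma~\ref{lem:key}. By the third item of that lemma and $\zeta\le\eta^2/16$,
\begin{equation}\label{eq:progress}
\E_{\chi\in\Lambda}\Psi(\mu^\chi)\le(1+\zeta)(1-\eta^2/8)\Psi(\mu)\le e^{-\eta^2/16}\,\Psi(\mu).
\end{equation}

\paragraph{The potential} If $\mu$ is the distribution after $r$ steps, define
\[
\Pot_r=\sum_iw_i\big(P_i(\mu)+\theta\big)+\lambda_r\Psi(\mu),\qquad\lambda_r=\frac{\theta W}N\,e^{r\eta^2/16}.
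\]
We move to $\mu^\chi$ for the vector $\chi\in\Lambda$ that minimizes
\[
(1+\zeta)\sum_iw_i\big(\tilde P_i(\chi)+\theta\big)+\lambda_{r+1}\Psi(\mu^\chi).
\]
By the first item of Lemma~\ref{lem:key}, this minimum is at least $\Pot_{r+1}$. By the second item and \eqref{eq:progress}, the average of the expression over $\Lambda$ is at most $(1+\zeta)^2\Pot_r$. Since $2\zeta T=32\eps/L$, we conclude that
\[
\Pot_T\le(1+\eps/4)\Pot_0\le(1+\eps/4)\big(\E[\cost(X)]+2\theta W\big)\le2W .
\]

\paragraph{The output} The final distribution $\mu$ satisfies $\Psi(\mu)\le2W/\lambda_T=2Ne^{-3L/4}\le\theta$. Let $q_j$ be the most likely value of $\mu_j$. A sample from $\mu$ equals $q$ with probability at least $1-\Psi(\mu)\ge1-\theta$. Therefore $(1-\theta)\cost(q)\le\sum_iw_iP_i(\mu)\le\Pot_T$. The bound follows from $(1+\eps/4)/(1-\theta)\le1+\eps/2$. The work and depth are those of $T$ calls to Lemma~\ref{lem:key}, each followed by a parallel evaluation of the $M$ candidates.
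\end{proof}

\subsection{Removing the additive error}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal E=\E[\cost(X)]$. Discard the rows of weight zero, and sort the others so that $w_1\ge\dots\ge w_m>0$. We define $m+1$ possible runs of Lemma~\ref{lem:walk}, of which we will execute only $O(\log N)$.

For $k\le m$, run $k$ uses the capped weights $\min\{w_i,4mw_k\}$. It \emph{succeeds} if the capped cost of its output is less than $4mw_k$. In that case no violated row was capped, so the output satisfies
\begin{equation}\label{eq:run}
\cost(q)\le(1+\eps/2)\,\mathcal E+12\theta m^2w_k .
\end{equation}
Run $m+1$ uses unit weights and succeeds if it violates no row. Run $1$ always succeeds.

We claim that if $w_k>2\mathcal E$, then run $k+1$ succeeds. Indeed, the failure probabilities of rows $1,\dots,k$ then sum to less than $1/2$. If $k<m$, let $u=4mw_{k+1}$. The expected capped cost is at most $u/2+mw_{k+1}=3u/4$, so the output has capped cost at most $\frac54\cdot\frac34u+3\theta mu<u$. If $k=m$, the number of violated rows is at most $\frac54\cdot\frac12+3\theta m<1$.

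We first execute run $m+1$. If it succeeds, its output has cost zero. Otherwise, binary search finds an index $k$ such that run $k$ succeeds and run $k+1$ fails; it only needs to keep a successful lower end and an unsuccessful upper end. By the claim, $w_k\le2\mathcal E$. So \eqref{eq:run} bounds the cost of the output of run $k$ by $(1+\eps/2+24\theta m^2)\mathcal E\le(1+\eps)\mathcal E$. Since $L=O(\log(N/\eps))$, the work and depth are as stated.
\end{proof}

\subsection{The binary version, its consequences, and tightness}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
The violation of a constraint is the disjoint union of two threshold events, one for each direction of deviation. Apply Theorem~\ref{thm:main} to these $2m$ events with unit weights.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
Take $\eps=1/2$ throughout. The first item is Theorem~\ref{thm:binary} combined with the two-sided Hoeffding and Bernstein inequalities.

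For the second item, Bentkus and Dzindzalieta \cite{BD15} proved that $\Pr[\langle a,\chi\rangle\ge z]\le3.18\Pr[g\ge z]$ for $\|a\|_2\le1$, uniform signs $\chi$, and a standard Gaussian $g$. We have $\Pr[g\ge z]\le e^{-z^2/2}/z$ for $z>0$. For $z^2=2\ln m-\ln\ln m+O(1)$, with a large enough constant, the failure probabilities thus sum to at most $1/2$. Theorem~\ref{thm:binary} with all $p_j=1/2$ then violates at most $3/4$ constraints, that is, none.

For the third item, let $X_j$ be the path of commodity $j$. The congestion of an edge is a sum of independent indicators with total mean at most $1$, so it reaches $k$ with probability at most $1/k!$. Apply Theorem~\ref{thm:main} with the least $k$ such that $k!\ge2m$, which is $(1+o(1))\ln m/\ln\ln m$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
Given an instance $a_1,\dots,a_n$ of \textsc{Partition}, use these integers as the coefficients and set $\Delta=1/4$. A vector $q$ satisfies the constraint exactly when it describes a perfect partition. If one exists, the failure probability is at most $1-2^{-n}$. For $0\le\eps\le2^{-n}$ we have $(1+\eps)(1-2^{-n})<1$, so the algorithm must output a perfect partition. This proves the first statement.

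With $\eps=2^{-n}$, a running time of $\poly(\beta)\,\eps^{-o(1)}$ would solve \textsc{Partition} in time $\poly(\beta)\,2^{o(n)}$. The textbook reduction from 3-SAT produces a number of integers that is linear in the number of variables and clauses. By the sparsification lemma \cite{IPZ01}, this would contradict the Exponential Time Hypothesis.
\end{proof}

\begin{thebibliography}{CMMZ26}
\small

\bibitem[BD15]{BD15} V.~Bentkus and D.~Dzindzalieta. A tight Gaussian bound for weighted sums of Rademacher random variables. \emph{Bernoulli} 21(2), 2015.

\bibitem[BR91]{BR91} B.~Berger and J.~Rompel. Simulating $(\log^c n)$-wise independence in NC. \emph{J. ACM} 38, 1991.

\bibitem[CMMZ26]{CMMZ26} L.~Chen, B.~Ma, Y.~Mao, and G.~Zhang. Approximately counting knapsack solutions in almost linear time. arXiv:2611.41067, 2026.

\bibitem[Erd45]{Erd45} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.} 51, 1945.

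\bibitem[GG24]{GG24} M.~Ghaffari and C.~Grunau. Work-efficient parallel derandomization II: Optimal concentrations via bootstrapping. \emph{STOC}, 2024. arXiv:2311.13771.

\bibitem[GG25]{GG25} M.~Ghaffari and C.~Grunau. Towards true work-efficiency in parallel derandomization: MIS, maximal matching, and hitting set. \emph{FOCS}, 2025. arXiv:2504.15700.

\bibitem[GGR23]{GGR23} M.~Ghaffari, C.~Grunau, and V.~Rozho\v{n}. Work-efficient parallel derandomization I: Chernoff-like concentrations via pairwise independence. \emph{FOCS}, 2023. arXiv:2311.13764.

\bibitem[GH25]{GH25} J.~Giliberti and D.~G. Harris. Improved parallel derandomization via finite automata with applications. \emph{ESA}, 2025. arXiv:2411.18028.

\bibitem[GHY26]{GHY26} J.~Giliberti, M.~Hajiaghayi, and C.~Yun. Parallel edge coloring in square-root depth. arXiv:2611.38343, 2026.

\bibitem[GJ26]{GJ26} M.~Ghaffari and C.~Jiang. True work-efficiency in parallel derandomization. arXiv:2608.21987, 2026.

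\bibitem[GKM+11]{GKM11} P.~Gopalan, A.~Klivans, R.~Meka, D.~\v{S}tefankovi\v{c}, S.~Vempala, and E.~Vigoda. An FPTAS for \#Knapsack and related counting problems. \emph{FOCS}, 2011.

\bibitem[GMW18]{GMW18} P.~Gawrychowski, L.~Markin, and O.~Weimann. A faster FPTAS for \#Knapsack. \emph{ICALP}, 2018. arXiv:1802.05791.

\bibitem[Har19]{Har19} D.~G. Harris. Deterministic parallel algorithms for bilinear objective functions. \emph{Algorithmica} 81, 2019.

\bibitem[IPZ01]{IPZ01} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. Syst. Sci.} 63, 2001.

\bibitem[KK97]{KK97} D.~Karger and D.~Koller. (De)randomized construction of small sample spaces in NC. \emph{J. Comput. Syst. Sci.} 55, 1997.

\bibitem[KK19]{KK19} N.~Keller and O.~Klein. Biased halfspaces, noise sensitivity, and local Chernoff inequalities. \emph{Discrete Analysis}, 2019. arXiv:1710.07429.

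\bibitem[Lub66]{Lub66} D.~Lubell. A short proof of Sperner's lemma. \emph{J. Combin. Theory} 1, 1966.

\bibitem[Mat95]{Mat95} J.~Matou\v{s}ek. Approximations and optimal geometric divide-and-conquer. \emph{J. Comput. Syst. Sci.} 50, 1995.

\bibitem[MNN94]{MNN94} R.~Motwani, J.~Naor, and M.~Naor. The probabilistic method yields deterministic parallel algorithms. \emph{J. Comput. Syst. Sci.} 49, 1994.

\bibitem[MRS01]{MRS01} S.~Mahajan, E.~Ramos, and K.~V. Subrahmanyam. Solving some discrepancy problems in NC. \emph{Algorithmica} 29, 2001.

\bibitem[Rag88]{Rag88} P.~Raghavan. Probabilistic construction of deterministic algorithms: Approximating packing integer programs. \emph{J. Comput. Syst. Sci.} 37, 1988.

\bibitem[Rog61]{Rog61} B.~A. Rogozin. An estimate for concentration functions. \emph{Theory Probab. Appl.} 6, 1961.

\bibitem[RT87]{RT87} P.~Raghavan and C.~D. Thompson. Randomized rounding: A technique for provably good algorithms and algorithmic proofs. \emph{Combinatorica} 7, 1987.

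\bibitem[Siv02]{Siv02} D.~Sivakumar. Algorithmic derandomization via complexity theory. \emph{STOC}, 2002.

\end{thebibliography}

\end{document}
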